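\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BG}{\mathbb G}
\newcommand{\BT}{\mathbb T}
\newcommand{\BU}{\mathbb U}
\newcommand{\BV}{\mathbb V}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfT}{\mathsf T}
\newcommand{\tx}{\mathsf x}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bw}{\mathbf w}
\newcommand{\brk}{\breve k}
\newcommand{\tK}{\widetilde K}
\newcommand{\nat}{\phi^\natural}
\newcommand{\ov}{\overline}
\newcommand{\GL}{\mathrm{GL}}
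\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Higher Deligne-Lusztig representations for all $p$]{Decomposition of higher Deligne-Lusztig representations in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose higher Deligne-Lusztig representations into representations of Yu's type, in each cohomological degree and with no condition on the residue field or on the character. For an arbitrary unramified torus and an arbitrary Borel subgroup, our formula describes a canonical direct summand of the cohomology. This summand is the whole cohomology when the Borel subgroup is quasi-convex. Some condition on the Borel subgroup is necessary. We construct an elliptic torus and a Borel subgroup in a general linear group for which the decomposition, the inner product formula and the independence of the Borel subgroup all fail, even for virtual representations. This corrects statements in the literature.
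\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
Lusztig \cite{L79}, \cite{L04} proposed to study representations of parahoric subgroups through higher analogs of the varieties of \cite{DL}. His construction was extended in \cite{Sta} and \cite{CI}. The basic problem is to decompose the resulting representations and to compare them with those of Yu \cite{Yu}.

Fix a non-archimedean local field $k$ whose residue field $\BF_q$ has characteristic $p$. Write $\brk$ for its completed maximal unramified extension and $F$ for the Frobenius. Let $G$ be a connected reductive $k$-group, $T$ a maximal $k$-torus which splits over $\brk$, and $\tx$ an $F$-fixed point of its apartment. Let $TU$ be a Borel subgroup over $\brk$. Denote by $G_r$ the quotient of the parahoric subgroup $G_\tx\subseteq G(\brk)$ by the Moy-Prasad subgroup $G_\tx^{r+}$. The group $G_r^F\times T_r^F$ acts on
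\[X_{T,U,r}=\{g\in G_r;\ g^{-1}F(g)\in FU_r\}.\]
A character $\phi$ of $T^F$ of depth at most $r$ gives $G_r^F$-modules $H^i_c(X_{T,U,r})[\phi]$. Their alternating sum is $R^G_{T,U,r}(\phi)$.

Building on \cite{CS17}, \cite{CS23}, \cite{CO} and on the inner product formula of Chan \cite{Ch}, Nie \cite[Theorem 1.6]{Nie} stated the formula
\begin{equation}\label{eq:Nie}
R^G_{T,U,r}(\phi)=\ind_{K_\phi^F}^{G_\tx^F}\kappa_\phi\otimes R^{G^0}_{T,U,0}(\phi_{-1}),
\end{equation}
and showed that distinct irreducible constituents of the classical representation $R^{G^0}_{T,U,0}(\phi_{-1})$ give distinct irreducible summands of the right hand side. Here $T$ is elliptic and $U$ is arbitrary, while $p$ is odd, good for $G$ and prime to $|\pi_1(G_{\rm der})|$. The condition on $p$ provides a Howe factorization of $\phi$ \cite{Kal}, from which the right hand side is built.

There has been much progress since. The comparison with Yu's construction was carried out in \cite{LN} and \cite{CO25} under conditions on $q$, and by Takaya \cite{Tak} in the generic case, including $p=2$. Ivanov and Nie \cite{IN} proved a degreewise form of \eqref{eq:Nie} when $\phi$ has a Howe factorization, $U$ is convex and $G^0$ is standard. Liu, Nie and Yu \cite{LNY1}, \cite{LNY2} defined $K_\phi$ for all $p$. For $T$ elliptic and $U$ convex, they reduced the cohomology to $K_\phi$ and proved the inner product formula. To our knowledge, the tensor product formula and the irreducible constituents have not been obtained in the absence of a Howe factorization.

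One would like \eqref{eq:Nie} to hold for all $p$, all $\phi$ and all $U$. We show that the restrictions on $p$ and $\phi$ can be removed completely and that ellipticity can be weakened. We also show that the statement for all $U$ is false, even for large $p$.

\subsection{Irreducible decomposition}\label{subsec:intro}
Let $\Phi$ be the root system of $T$. For $\alpha\in\Phi$ let $r_\alpha\in\BZ_{\ge0}$ be the depth of $\phi\circ\Nm\circ\alpha^\vee$, where $\Nm$ is the norm from an unramified splitting field of $T$. Let $G^\alpha$ be the root subgroup. As in \cite{LNY2}, put
\[K=\langle T_r,\ (G^\alpha)_r^{r_\alpha/2};\ \alpha\in\Phi\rangle,\qquad K^+=\langle T_r^{0+},\ (G^\alpha)_r^{r_\alpha/2+};\ \alpha\in\Phi\rangle,\]
and let $H=K\cap G_r^{0+}$. The quotient $\sfL=K/H$ is a connected reductive group with maximal torus $\sfT=T_0$. Let $X^\sfL=\{l\in\sfL;\ l^{-1}F(l)\in FU_0\}$ be its classical Deligne-Lusztig variety. The character $\phi$ determines a character $\nat$ of $(K^+)^F$, and there is a unique irreducible $H^F$-module $\eta$ over $\nat$. We put $\theta=\epsilon\cdot\phi|_{\sfT^F}$, where $\epsilon$ is the sign character \eqref{eq:eps}.

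For a $G_r^F$-module $M$, let $M^\natural$ be the sum of its irreducible submodules which contain $\nat$. Our first result has no hypotheses on $p$, $q$, $T$, $U$ or $\phi$.

\begin{theorem}\label{thm:A}
There is a canonical extension $\kappa$ of $\eta$ to $K^F$ such that
\[H^i_c(X_{T,U,r})[\phi]^\natural\cong\ind_{K^F}^{G_r^F}\kappa\otimes H_c^{i-n_\phi}(X^\sfL)[\theta]\]
for all $i\in\BZ$, where $n_\phi$ is the integer \eqref{eq:shift}.
\end{theorem}

In \cite{Nie} and \cite{IN} the tensor product comes from a product decomposition of a variety. This uses a Levi subgroup $G^0$ and a $G^0$-stable Lagrangian in $H/K^+$, and neither is available in general. We show instead, by Shintani descent, that a certain complex on $X^\sfL$ is constant.

Let $\Phi^+$ be the set of roots of $U$. For $\alpha\in\Phi^+$ put $n_F(\alpha)=\inf\{i\ge1;\ F^i\alpha\notin\Phi^+\}$. Following \cite{IN} and \cite{NTY}, we call $U$ \emph{quasi-convex} if all $n_F(\alpha)$ are finite and
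\[n_F(\alpha+\beta)\le\max\{n_F(\alpha),n_F(\beta)\}\quad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^+.\]
Such a $U$ exists if and only if $F$ fixes no root (Lemma \ref{lem:exist}). In particular it exists for every elliptic $T$.

Let $\tK$ be the stabilizer of $(K^+,\nat)$ in $G_r$, as in \S\ref{subsec:stab}. The finite group $\Omega=\tK^F/K^F$ is a subquotient of the Weyl group. It acts on the set of irreducible $\sfL^F$-modules $\rho$. Put $\pi_\rho=\ind_{K^F}^{G_r^F}\kappa\otimes\rho$.

\begin{theorem}\label{thm:B}
Let $p$, $q$ and $\phi$ be arbitrary, and let $U$ be quasi-convex. Then $H^i_c(X_{T,U,r})[\phi]=H^i_c(X_{T,U,r})[\phi]^\natural$ for all $i$. In particular,
\[R^G_{T,U,r}(\phi)=(-1)^{n_\phi}\sum_\rho\langle\rho,R_\sfT^\sfL(\theta)\rangle_{\sfL^F}\,\pi_\rho.\]
The modules $\pi_\rho$ and $\pi_{\rho'}$ are isomorphic if $\rho'\in\Omega\rho$, and have no common constituent otherwise. The endomorphism algebra of $\pi_\rho$ is a twisted group algebra of $\Stab_\Omega(\rho)$. The irreducible constituents of $\pi_\rho$ are the pairwise non-isomorphic modules $\ind_{\tK^F}^{G_r^F}\tau$, where $\tau$ ranges over the irreducible $\tK^F$-modules containing $\kappa\otimes\rho$.
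\end{theorem}

\begin{remark}
If $\phi$ has a Howe factorization, then Yu's genericity condition gives $\Omega=1$. In that case the $\pi_\rho$ are irreducible and pairwise distinct, as in \cite{Nie}. In general $\Omega$ is needed. Take $\mathrm{SL}_2$ with $p=2$, an elliptic torus, and $\phi$ of depth one and trivial on $\sfT^F$. Then $\sfL=\sfT$, $|\Omega|=2$, and $\pi_\theta$ is reducible. A similar use of Clifford theory occurs in the algebraic construction of Fintzen and Schwein \cite{FS}.
\end{remark}

\subsection{The condition on the Borel subgroup}
For $s>0$ let $\fg_s=G_\tx^s/G_\tx^{s+}$, and let $\fb_s$ be the subspace defined by $TU$. We call $U$ \emph{spanning} if, for all $s>0$ and $g\in X_{T,U,0}$, no proper $F$-stable subspace of $\fg_s$ contains ${}^g\fb_s$. Where both parts of the next theorem apply, it determines exactly when the degreewise decomposition holds for all $\phi$ and $r$.

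\begin{theorem}\label{thm:C}
{\rm(1)} Assume that $\Phi$ is simply laced or that $p>3$. If $U$ is spanning, then the conclusions of Theorem \ref{thm:B} hold for all $\phi$ and $r$.

{\rm(2)} Assume that $k=\BF_q((\varpi))$, that $(G,T)$ comes from $\BF_q$ by base change, and that $\tx$ is the standard hyperspecial point. If $U$ is not spanning, then $H^i_c(X_{T,U,1})[1]\ne H^i_c(X_{T,U,1})[1]^\natural$ for some $i$.
\end{theorem}

The elliptic torus of $\GL_6$ has a Borel subgroup which is not spanning (Example \ref{ex:GL6}). One might still hope that the extra constituents cancel in the alternating sum. They need not.

\begin{theorem}\label{thm:D}
There is an integer $d\ge1$ with the following property. For every $q$, the group $G=\GL_{10d}$ over $\BF_q((\varpi))$ has an unramified elliptic maximal torus $T$ and a Borel subgroup $TU$ such that
\[R^G_{T,U,1}(1)\ne R^G_{T,U,0}(1).\]
Moreover, the self inner product of $R^G_{T,U,1}(1)$ exceeds the order of the rational Weyl group of $T$, and $R^G_{T,U,1}(1)\ne R^G_{T,U',1}(1)$ for every quasi-convex $U'$.
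\end{theorem}

\begin{remark}
Twisting by a character of the determinant gives the same example with $\phi$ of depth exactly one. Thus the degeneracy theorem and the inner product formula of \cite{Ch}, recalled in \cite[Theorems 2.1 and 2.3]{Nie}, are false for arbitrary $U$. So is \eqref{eq:Nie}, whose proof uses them. Applications in which one may choose $U$ convex are not affected. The correct statements for arbitrary $U$ are Theorem \ref{thm:A} and Corollary \ref{cor:inner}.

We do not compute the $2$-cocycle in Theorem \ref{thm:B}. Nor do we classify the $U$ for which the extra constituents cancel virtually.
\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:groups} we study $K$ and the intertwining of $\nat$. In \S\ref{sec:red} we reduce the $\nat$-part of the cohomology to a variety inside $K$. In \S\ref{sec:kappa} we construct $\kappa$ and prove Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C}(1) are proved in \S\ref{sec:decomp}. Theorems \ref{thm:C}(2) and \ref{thm:D} are proved in \S\ref{sec:counter}.

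\subsection*{Conventions and notation}
We work with perfections of varieties over $\ov\BF_q$ and identify them with their sets of points. Coefficients are in $\Ql$ with $\ell\ne p$, and $\psi$ is a nontrivial character of $\BF_q$. We write $\wp(g)=g^{-1}F(g)$, ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The ring of integers of $\brk$ is $\CO$, and $\varpi\in k$ is a uniformizer with $\val(\varpi)=1$.

We abbreviate $X_{T,U,r}$, $G_r$, $T_r$, $U_r$, $(G^\alpha)_r$ to $X$, $\BG$, $\BT$, $\BU$, $\BU_\alpha$. Superscripts $s$ and $s+$ refer to the Moy-Prasad filtration. Put $\BT^+=\BT^{0+}$ and $\BB^+=\BT^+\BU$. Teichm\"uller lifts give $\BT=\sfT\times\BT^+$, and we put $\phi_0=\phi|_{\sfT^F}$. Let $W_\tx$ be the Weyl group of $G_0$. For $w\in W_\tx$ let $\dot w\in\BG$ be the image of a lift in $G_\tx$ which normalizes $T$.

\section{Subgroups of Yu's type}\label{sec:groups}

\subsection{Multiplicative local systems}
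For a connected unipotent group $J$, let $J^*$ be the group of isomorphism classes of multiplicative rank one local systems on $J$. We write $\CL_\chi$ for the local system of $\chi\in J^*$. We use the following standard facts; see \cite{BD} and \cite{Kam}.

\begin{itemize}
\item[(M1)] Suppose $J$ is defined over $\BF_q$ and $\chi$ is $F$-fixed. The trace function of $\CL_\chi$ is a character of $J^F$, again denoted by $\chi$, and the $\chi$-eigensheaf of $\wp_*\Ql$ is $\CL_\chi^{-1}$. So the character determines the local system. If $J$ is commutative, every character of $J^F$ arises in this way.
\item[(M2)] If $J'\subseteq J$ is connected and normal, the kernel of $J^*\to J'^*$ is $(J/J')^*$. If $J$ is a vector space, then $\nu\mapsto\nu^*\CL_\psi$ identifies its linear dual with $J^*$.
\item[(M3)] If $\chi\ne1$, then $H^i_c(J,\CL_\chi)=0$ for all $i$. More generally, let $J$ act on $Y$, and suppose that a local system $\CE$ pulls back to $\CL_\chi\boxtimes\CE$ under the action map. Then all $H_c^i(Y,\CE)$ vanish, by the K\"unneth formula.
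\end{itemize}

Up to the end of \S\ref{sec:kappa}, $n$ denotes a sufficiently divisible positive integer. We put $J(n)=J^{F^n}$ and write $\chi_n$ for the character of $J(n)$ attached to $\chi$. By (M1), identities in $J^*$ can be checked on the $\chi_n$. By Chebotarev's theorem, a rank one local system is multiplicative if its trace functions on all the $J(n)$ are characters.

Let $\phi^+\in(\BT^+)^*$ correspond to the restriction of $\phi$. Then $\phi_n^+=\phi\circ\Nm_n$, where $\Nm_n(t)=tF(t)\cdots F^{n-1}(t)$. We also inflate $\phi^+$ to $\BB^+$ and to $F\BB^+$.

\subsection{Two filtrations}
The material of this subsection is essentially in \cite[\S3]{LNY1} and \cite[\S\S3--4]{LNY2}. We include proofs in the form we need.

Fix a Chevalley system $(u_\alpha)$ over an unramified splitting field of $T$, and use it as the origin of the apartment. The \emph{level} of $u_\alpha(x)$ is $\val(x)+\alpha(\tx)$, and the \emph{levels of $\alpha$} are the elements of $\alpha(\tx)+\BZ$. For $\beta\ne\pm\alpha$ and $t\in T(\brk)$ we have
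\begin{align}
[u_\alpha(x),u_\beta(y)]&=\prod_{\gamma=i\alpha+j\beta;\ i,j\ge1}u_\gamma(c_\gamma x^iy^j),\label{eq:c1}\\
[u_\alpha(x),u_{-\alpha}(y)]&=u_{-\alpha}(xy^2/z)\,\alpha^\vee(z)\,u_\alpha(-x^2y/z),\label{eq:c2}\\
[u_\alpha(x),t]&=u_\alpha((1-\alpha(t))x).\label{eq:c3}
\end{align}
In \eqref{eq:c2} we assume $\val(xy)>0$ and put $z=1+xy+x^2y^2$.

\begin{lemma}\label{lem:depth}
Let $\gamma$ occur in \eqref{eq:c1} with $e=\val(c_\gamma)<\infty$. Then $r_\gamma\le\max\{r_\alpha+e,\ r_\beta+e,\ 2e\}$.
\end{lemma}
\begin{proof}
We have $\gamma^\vee\in\BZ\alpha^\vee+\BZ\beta^\vee$ unless $\alpha,\beta$ are short and $\gamma$ is long. In that case $|c_\gamma|$ is the ratio of the squared lengths. So always $c_\gamma\gamma^\vee\in\BZ\alpha^\vee+\BZ\beta^\vee$. For $j>2e$, Hensel's lemma shows that every element of $1+\varpi^j\CO^{F^n}$ is the $c_\gamma$-th power of an element of $1+\varpi^{j-e}\CO^{F^n}$. The statement follows.
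\end{proof}

A \emph{jump} is a positive number which is an integer or a level of some root. Let $s_1$ be the smallest jump. Below, $s$ is a jump and $s'$ is the next one. Put
\[J_{\alpha,s}=\BU_\alpha^s\cap\BU_\alpha^{r_\alpha/2+}.\]
Let $\BU_{\alpha,[s]}\subseteq\BU_\alpha$ be the subgroup of elements whose level $a\ge0$ satisfies
\[a>r_\alpha-s\quad\text{or}\quad a\ge r_\alpha/2.\]
Since $r_\alpha-a$ is a level of $-\alpha$, the condition $a>r_\alpha-s'$ is equivalent to $a\ge r_\alpha-s$. Define connected $F$-stable subgroups
\[J_s=\langle\BT^s,\ J_{\alpha,s};\ \alpha\in\Phi\rangle,\qquad K_s=\langle\BT,\ \BU_{\alpha,[s]};\ \alpha\in\Phi\rangle.\]
Then $J_{s'}\subseteq J_s\subseteq K_s\subseteq K_{s'}$. We have $(J_s,K_s)=(1,\BG)$ for $s>r$, and $(J_{s_1},K_{s_1})=(K^+,K)$.

\begin{lemma}\label{lem:groups}
{\rm(1)} If $\Psi$ is a closed subset of a positive system, then $\prod_{\alpha\in\Psi}\BU_{\alpha,[s]}$ is a group. Moreover, $J_s=\BT^s\prod_{\alpha\in\Phi}J_{\alpha,s}$. The products may be taken in any order.

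{\rm(2)} There is a unique $\nat\in(K^+)^*$ which extends $\phi^+$ and is trivial on every $J_{\alpha,s_1}$. It is $F$-fixed.

{\rm(3)} The group $K_{s'}$ normalizes $J_s$, and $K_s$ fixes $\nat|_{J_s}$.
\end{lemma}
\begin{proof}
Let $u\in\BU_\alpha$ and $u'\in\BU_\beta$ have levels $a$ and $b$. The factor $u_\gamma$ in \eqref{eq:c1} has level at least $a+b+e$. If $u\in\BU_{\alpha,[s]}$ and $u'\in\BU_{\beta,[s]}$, it lies in $\BU_{\gamma,[s]}$ in each of the three cases of Lemma \ref{lem:depth}. This gives the first assertion.

Now let $u\in\BU_{\alpha,[s']}$ and $u'\in J_{\beta,s}$. Then $a+s>r_\alpha/2$, so $a+b>\max\{r_\alpha,r_\beta\}/2$. By Lemma \ref{lem:depth}, the factor $u_\gamma$ lies in $J_{\gamma,s}$. Likewise the root factors in \eqref{eq:c2}, and in \eqref{eq:c3} for $t\in\BT^s$, lie in $J_{\pm\alpha,s}$. The factor $\alpha^\vee(z)$ lies in $\BT^s$, and
\begin{equation}\label{eq:z}
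\val(z-1)=a+b\ge r_\alpha,\quad\text{with strict inequality if }u\in\BU_{\alpha,[s]}.
\end{equation}
Hence $K_{s'}$ normalizes $J_s$. A commutator of two generators of $J_s$ is a product of generators of higher level. So descending induction along the Moy-Prasad filtration gives the product decomposition of $J_s$.

Let $E_T\subseteq\BT^+(n)$ be generated by the groups $\alpha^\vee(1+\varpi^{r_\alpha+1}\CO^{F^n})$. By \eqref{eq:z}, the same induction shows that $E_T\prod_\alpha J_{\alpha,s_1}(n)$ is a normal subgroup of $K^+(n)$. The quotient is $\BT^+(n)/E_T$, and $\phi_n^+$ is trivial on $E_T$. So the pull-back of $\CL_{\phi^+}$ along the projection $K^+\to\BT^+$ is multiplicative. This defines $\nat$. Uniqueness is clear and implies $F$-invariance. Finally, the computation above shows that $\nat_n$ is trivial on commutators of generators of $K_s$ with generators of $J_s$.
\end{proof}

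In what follows, $V$ is a maximal unipotent subgroup normalized by $T$, with set of roots $\Phi(V)$ and opposite subgroup $\ov V$. We put $\BV=V_r$ and $\BV_{[s]}=\prod_{\alpha\in\Phi(V)}\BU_{\alpha,[s]}$.

\subsection{Stabilizers}\label{subsec:stab}
Let $\tK_s$ be the stabilizer in $\BG$ of the pair $(J_s,\nat|_{J_s})$, and put $\tK=\tK_{s_1}$. Let $W_s\subseteq W_\tx$ be the stabilizer of $\phi^+|_{\BT^s}$.

Let $s\le r$. Then $J_s/J_{s'}$ is a $\sfT$-stable subspace of $\fg_s$. Let $A_s$ be its linear dual. By (M2), the map $\nu\mapsto\nat\cdot\nu^*\CL_\psi$ identifies $A_s$ with the set of elements of $J_s^*$ which extend $\nat|_{J_{s'}}$. So every $g\in\tK_{s'}$ which normalizes $J_s$ acts on $A_s$ by an affine map $\nu\mapsto g*\nu$. The linear part is the natural action of the image $\bar g\in G_0$. The \emph{weights} of $\nu$ are the elements of $\Phi\cup\{0\}$ at which $\nu$ has a nonzero component. The component of weight $\alpha$ is the restriction of $\nu$ to the image of $J_{-\alpha,s}$.

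\begin{lemma}\label{lem:affine}
{\rm(1)} For $u\in\BU_{\delta,[s']}$ we have $u*\nu=\bar u\nu+\mu(u)$. The weights of $\bar u\nu-\nu$ have the form $\beta+i\delta$, with $\beta$ a weight of $\nu$ and $i\ge1$. The vector $\mu(u)$ lies in the weight space of $\delta$, and it vanishes if and only if $u\in\BU_{\delta,[s]}$. If $r_\delta\ge s$, every vector of this weight space is some $\mu(u)$.

{\rm(2)} Let $v\in\BV_{[s']}\setminus\BV_{[s]}$. There are a factorization $v=v_1v_0$ with $v_0\in\BV_{[s]}$ and a root $\delta\in\Phi(V)$ with $r_\delta\ge s$ such that $\delta$ is a weight of $v_1*\nu-\nu$ for every $\nu$ with weights in $\Phi(V)$.
\end{lemma}
\begin{proof}
(1) The assertion on $\bar u$ is clear. The vector $\mu(u)$ corresponds to the character $j\mapsto\nat_n([u^{-1},j])$. By the proof of Lemma \ref{lem:groups}, this character is trivial on $\BT^s$ and on $J_{\beta,s}$ for $\beta\ne-\delta$. It is trivial altogether if $u\in\BU_{\delta,[s]}$.

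We have $\BU_{\delta,[s']}\ne\BU_{\delta,[s]}$ exactly when $s\le r_\delta<2s$ and $s$ is a level of $-\delta$. Equivalently, $r_\delta\ge s$ and the weight space of $\delta$ is a line. In this case let $u=u_\delta(x)$ have level $r_\delta-s$. By \eqref{eq:c2} the character is $u_{-\delta}(y)\mapsto\phi^+_n(\delta^\vee(1-xy))$. By the definition of $r_\delta$, the vector $\mu(u)$ is a fixed nonzero vector times the leading coefficient of $x$.

(2) Write $v$ as a product of root elements, with heights non-increasing from left to right. Let $u\in\BU_\delta$ be the last factor which is not in $\BV_{[s]}$, and let $v_0$ be the product of the factors after it. By (1), the component of weight $\delta$ of $v_1*\nu-\nu$ is $\mu(u)\ne0$.
\end{proof}

\begin{proposition}\label{prop:stab}
{\rm(1)} If $v\in\ov\BV$ and $\nat$ is trivial on $(J_s\cap{}^v\BV)^\circ$, then $v\in\ov\BV_{[s]}$.

{\rm(2)} We have $\tK_s\cap\ov\BV\,\BT\BV=\ov\BV_{[s]}\BT\BV_{[s]}$.

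{\rm(3)} If $g\in\BG$ and $\nat={}^g\phi^+$ on $(J_s\cap{}^g\BB^+)^\circ$, then $g\in K_s\dot w\BU$ for some $w\in W_s$.

{\rm(4)} The group $\tK_s$ is generated by $K_s$ and the $\dot w$ with $w\in W_s$. The group $\tK_{s'}$ normalizes $J_s$.

{\rm(5)} If $g\in\BG^F$ intertwines the character $\nat$ of $(K^+)^F$, then $g\in\tK^F$.
\end{proposition}
\begin{proof}
(1) This is trivial for $s>r$. By descending induction we may assume $v\in\ov\BV_{[s']}$. Then $v$ normalizes $J_s$, and the hypothesis says that $v^{-1}*0$ has no weight in $\Phi(\ov V)$. Now apply Lemma \ref{lem:affine}(2) to $v^{-1}$, noting that $\ov\BV_{[s]}$ fixes $0$.

(2) Let $g=vtv'\in\tK_s$ with $v\in\ov\BV$, $t\in\BT$ and $v'\in\BV$. Then $\nat$ is trivial on $J_s\cap{}^v\BV={}^g(J_s\cap\BV)$. By (1), $v\in\ov\BV_{[s]}$. Hence $v'\in\tK_s$, and the same argument gives $v'\in\BV_{[s]}$.

(3) The translates of the big cell by the $\dot w$ cover $\BG$. So $g\in v\dot w\BT\BU$ with $w\in W_\tx$ and $v\in{}^{\dot w}\ov\BU$. By (1), $v\in K_s$. Conjugating by $v^{-1}$ gives $\phi^+={}^w\phi^+$ on $\BT^s$.

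(4) If $w\in W_s$, then $r_{w\alpha}=r_\alpha$ whenever one of these numbers is at least $s$. Also $J_{\alpha,s}=\BU^s_\alpha$ if $r_\alpha\le s$. Hence the lifts of $W_{s'}$ normalize $J_s$, and those of $W_s$ lie in $\tK_s$. Conversely, any $g\in\tK_s$ satisfies the hypothesis of (3). So $g\in K_s\dot wu$ with $u\in\tK_s\cap\BU$, and $u\in K_s$ by (2). Both assertions follow.

(5) Suppose $g\in\tK_{s'}$. By (4) it normalizes $J_s$, so it fixes the character $\nat$ of $J_s^F$. By (M1), $g\in\tK_s$. Now use descending induction.
\end{proof}

The group $W_{s_1}$ preserves all the $r_\alpha$. So $K$ is normal in $\tK$ and $\tK=\bigcup_{w\in W_{s_1}}K\dot w$. By (2), $H$ is the product of $\BT^+$ and the groups $\BU_\alpha^{r_\alpha/2}\cap\BU_\alpha^{0+}$. Also by (2), the roots of $\sfL=K/H\subseteq G_0$ are the roots $\alpha$ of $G_0$ with $r_\alpha=0$. This set is symmetric, so $\sfL$ is reductive. Its Weyl group is contained in $W_{s_1}$.

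\begin{corollary}\label{cor:equiv}
Induction is an equivalence from the $\tK^F$-modules on which $(K^+)^F$ acts by $\nat$ to the $\BG^F$-modules $M$ with $M=M^\natural$. The inverse takes the $\nat$-eigenspace.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:stab}(5) and Mackey's formula, the $\nat$-eigenspace of $\ind\tau$ is $\tau$. The rest follows from Frobenius reciprocity.
\end{proof}

\section{Reduction to the subgroup $K$}\label{sec:red}

\subsection{A vanishing result}
Let $X^+=\wp^{-1}(F\BB^+)$. The product map $X\times\BT^+\to X^+$ is a pull-back of the Lang covering of $\BT^+$. So for a locally closed subset $Y=Y\BT$ of $\BG$ we have
\begin{equation}\label{eq:plus}
H^i_c(X\cap Y)[\phi]\cong H_c^{i+2\dim\BT^+}(X^+\cap Y,\wp^*\CL_{\phi^+})[\phi_0].
\end{equation}
Let $J\subseteq\BG$ be a connected unipotent $F$-stable subgroup, and let $\chi\in(J^*)^F$. We say that $g\in\BG$ is \emph{$\chi$-relevant} if $\chi={}^g\phi^+$ on $(J\cap{}^g\BB^+)^\circ$. This depends only on $g\BT\BU$.

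\begin{lemma}\label{lem:local}
Let $Y=JY\BT$ be a locally closed subset of $\BG$ which contains all $\chi$-relevant points of $X$. Then $H^i_c(X)[\phi]$ and $H^i_c(X\cap Y)[\phi]$ have canonically isomorphic $\chi$-eigenspaces for $J^F$.
\end{lemma}
\begin{proof}
We use \eqref{eq:plus} and proper base change for $X^+\to J\backslash\BG$. It suffices to show that the $\chi$-eigenspace vanishes for the fiber through any $g\in X^+\setminus Y$.

For $j\in J$ we have $\wp(jg)=g^{-1}\wp(j)g\,\wp(g)$. So the fiber is $\wp^{-1}(C)\cap J$, where $C=J\cap{}^gF\BB^+$. By (M1), the eigenspace is the cohomology of $\CL_\chi^{-1}\otimes{}^g\CL_{\phi^+}$ on $C$. Since $F(g)\in gF\BB^+$, this pair is the transform by $F$ of the same pair formed with $\BB^+$. As $g$ is not relevant, the local system is nontrivial on $C^\circ$. Now apply (M3).
\end{proof}

Note that $X$ is stable under right multiplication by $\BU\cap F\BU$.

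\begin{lemma}\label{lem:locus}
The $\nat|_{J_s}$-relevant points of $X$ lie in
\[X\cap\tK_s\BU=(X\cap\tK_s)(\BU\cap F\BU).\]
Moreover, $\wp(X\cap\tK_s)\subseteq(F\BU)_{[s]}$.
\end{lemma}
\begin{proof}
The relevant points lie in $\tK_s\BU$ by Proposition \ref{prop:stab}(3). Let $hu_1u_2\in X$ with $h\in\tK_s$, $u_1\in\BU\cap F\ov\BU$ and $u_2\in\BU\cap F\BU$. Then $\wp(h)\in\tK_s\cap u_1F\BU$. Proposition \ref{prop:stab}(2) for $V=FU$ gives $u_1\in K_s$, and it also gives the last assertion.
\end{proof}

\subsection{The variety $Z$}
Put $I=K^+(K\cap\BU)=(K^+\cap\ov\BU)\BT^+(K\cap\BU)$. The group $K\cap\BU$ fixes $\nat$, which is trivial on $K^+\cap\BU$. So the pull-back of $\phi^+$ along the projection $I\to\BT^+$ is an element $\phi_I\in I^*$ extending $\nat$. Define $\phi_{FI}$ in the same way. Let
\[Z=\{z\in K;\ \wp(z)\in FI\},\qquad\CE=\wp^*\CL_{\phi_{FI}}.\]
This is the variant of the variety of \cite{CS23} and \cite{Nie} which is used in \cite{LNY2}. The map $Z\to FI\to\BT^+$ is invariant under $K^F\times\sfT^F$, so $\CE$ is equivariant.

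\begin{proposition}\label{prop:red}
The group $(K^+)^F$ acts by $\nat$ on the direct image with compact support of $\CE$ along $Z\to Z/K^+$. Moreover,
\[H^i_c(X)[\phi]^\natural\cong\ind_{K^F}^{\BG^F}H_c^{i-2c_1+2c_2}(Z,\CE)[\phi_0],\]
where $c_1=\dim(\BU\cap F\BU)-\dim(K\cap\BU\cap F\BU)$ and $c_2=\dim K^+-\dim(K^+\cap\BU)$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:equiv} it suffices to compute the $\nat$-eigenspace of $H^i_c(X)[\phi]$ as a $\tK^F$-module. By Lemmas \ref{lem:local} and \ref{lem:locus} we may replace $X$ by $(X\cap\tK)(\BU\cap F\BU)$. This is the quotient of $(X\cap\tK)\times(\BU\cap F\BU)$ by the connected unipotent group $K\cap\BU\cap F\BU$. By Lemma \ref{lem:locus} and Lang's theorem, $X\cap\tK$ is the disjoint union of the translates of $X\cap K$ by $\tK^F/K^F$. So the eigenspace is induced from the $\nat$-eigenspace of $H_c^{i-2c_1}(X\cap K)[\phi]$.

Put $\bar Z=Z/K^+$. The map $z\mapsto(zK^+,\wp(z))$ identifies $(K^+)^F\backslash Z$ with $\bar Z\times_{FI/K^+}FI$, which is a $K^+$-torsor over $\bar Z$. The subvariety $(K^+)^F\backslash(X^+\cap K)$ is a torsor over $\bar Z$ under $K^+\cap F\BB^+$.

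Let $\CE'$ be the $\nat$-eigensheaf of the direct image of $\CE$ on $(K^+)^F\backslash Z$. As in Lemma \ref{lem:local}, its restriction to the fiber through $z$ is $\CL_{\nat}^{-1}\otimes{}^z\CL_{\nat}$, which is trivial. So $\CE'$ descends to $\bar Z$. Hence its cohomologies on the two torsors agree up to a shift by $2\dim K^+-2\dim(K^+\cap\BB^+)$.

Finally, $\CE$ is trivial on each fiber of $Z\to\bar Z$. The cohomology of such a fiber is therefore a line, and so it equals its $\nat$-eigenspace. Together with \eqref{eq:plus} this proves both assertions.
\end{proof}

\section{The representation $\kappa$}\label{sec:kappa}

\subsection{The Heisenberg representation}
Let $D$ be the set of roots $\alpha$ such that $r_\alpha/2$ is a positive level of $\alpha$. Then $D=-D=FD$. Put $D^+=D\cap\Phi^+$. By \eqref{eq:c1}, \eqref{eq:c2} and Lemma \ref{lem:depth}, the group
\[H/K^+=\bigoplus_{\alpha\in D}\BU_\alpha^{r_\alpha/2}/\BU_\alpha^{r_\alpha/2+}\]
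is commutative. Under the pairing $\nat_n([\cdot,\cdot])$ on its $F^n$-fixed points, the summands of $\alpha$ and $\beta$ are orthogonal for $\beta\ne-\alpha$ and are in perfect duality for $\beta=-\alpha$. So $H(n)$ has a unique irreducible module $\eta_n$ over $\nat_n$. It is induced from the character $\phi_{I,n}$ of $(H\cap I)(n)$, and similarly for $FI$.

For $h\in H^F\setminus K^+$, the pull-back of $\CL_{\nat}$ along $[h,\cdot]$ is thus a nontrivial element of $(H^*)^F$. By (M1), the pairing on $H^F/(K^+)^F$ is also nondegenerate. This gives the unique irreducible $H^F$-module $\eta$ over $\nat$.

If $p=2$, put $\epsilon=1$. If $p$ is odd, define $\epsilon:\sfT^F\to\{\pm1\}$ by
\begin{equation}\label{eq:eps}
\epsilon(\Nm_n(t))=\prod_{\alpha\in D^+}\alpha(t)^{(q^n-1)/2},\qquad t\in\sfT(n).
\end{equation}
The right hand side depends only on $D$. So it is $F$-invariant and factors through $\Nm_n$. The character $\epsilon$ is independent of $n$ and $U$, and it is fixed by $W_{s_1}^F$. From now on we assume $q^n>3$.

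\begin{lemma}\label{lem:kn}
The module $\eta_n$ has a unique extension $\kappa_n$ to $K(n)$ whose determinant has $p$-power order. Consider the line on which $(H\cap FI)(n)$ acts by $\phi_{FI,n}$. On this line $FI(n)$ acts by $\phi_{FI,n}$ and $\sfT(n)$ acts by $\epsilon\circ\Nm_n$.
\end{lemma}
\begin{proof}
An invariant irreducible character of a normal subgroup extends if it extends to the preimage of every Sylow subgroup of the quotient. This is automatic at primes which do not divide the order of the normal subgroup. See \cite[Corollaries 11.31 and 8.16]{Is}. At $p$ the preimage is $H(n)I(n)$, and the module induced from $\phi_{I,n}$ is an extension. So $\eta_n$ extends to $K(n)$.

Since $\dim\eta_n$ is a power of $p$, a twist of the extension has determinant of $p$-power order. Two such extensions differ by a character of $\sfL(n)$ of $p$-power order. As $q^n>3$, every root element of $\sfL(n)$ is a commutator with an element of $\sfT(n)$. So this character is trivial.

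The group $\sfT(n)FI(n)$ preserves the line. On $FI(n)$ its character differs from $\phi_{FI,n}$ by a $\sfT(n)$-invariant character of $(\sfL\cap FU_0)(n)$, which is trivial for the same reason. Let $\epsilon_n$ be the character of $\sfT(n)$ on the line. The translates of a generator of the line by $(H\cap F\ov\BU)(n)/(K^+\cap F\ov\BU)(n)$ form a basis of $\eta_n$. An element $t\in\sfT(n)$ acts on this basis as $\epsilon_n(t)$ times a permutation. Hence
\[1=\det\kappa_n(t)=\epsilon_n(t)^{\dim\eta_n}\,\mathrm{sgn}(t).\]
If $p=2$, then $t$ has odd order, so $\mathrm{sgn}(t)=1$ and $\epsilon_n(t)=1$. If $p$ is odd, we get $\epsilon_n(t)=\mathrm{sgn}(t)$. A linear automorphism of an $\BF_{q^n}$-space has sign $\det^{(q^n-1)/2}$, and this gives \eqref{eq:eps}.
\end{proof}

\subsection{Concentration in one degree}
Let $f:Z\to X^\sfL$ be the projection, and put $\CF=Rf_!\CE$. This complex is $K^F\times\sfT^F$-equivariant. Put
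\[m=\dim(H\cap I)+\dim(H\cap I\cap FI)=2\dim K^++|D^+|+|D^+\cap FD^+|.\]

\begin{lemma}\label{lem:lisse}
We have $\CF\cong\eta\otimes\CM[-m]$ for a rank one local system $\CM$ on $X^\sfL$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:red} we have $\CF=\eta\otimes\CN$ for some complex $\CN$. Replacing $\phi$ by $\phi^{-1}$ gives a complex $\eta^\vee\otimes\CN'$. We compute $\CN\otimes\CN'$ by a relative form of \cite[\S6.6]{DL}. The map $(z,z')\mapsto(f(z),\wp(z),\wp(z'),z^{-1}z')$ identifies $H^F\backslash(Z\times_{X^\sfL}Z)$ with
\[\Sigma=\{(x,a,a',y)\in X^\sfL\times FI\times FI\times H;\ \wp(x)=aH,\ aF(y)=ya'\}.\]
By the K\"unneth formula, $\CN\otimes\CN'$ is the direct image with compact support of the local system $\phi_{FI}(a)\phi_{FI}(a')^{-1}$ on $\Sigma$.

Consider the fiber of $\Sigma\to X^\sfL\times H/(H\cap I)$ over $(x,v)$, where $v\in H$. Write $y=vi$ with $i\in H\cap I$, and put $a''=a'F(i)^{-1}$. The equation becomes $aF(v)=via''$, and the local system becomes $\phi_{FI}(a)\phi_{FI}(a'')^{-1}\phi_I(i)^{-1}$. The normal subgroup $H\cap FI$ of $H$ acts on this fiber by
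\[b:(a,a'',i)\mapsto(a\cdot{}^{F(v)}b,\ a''b,\ i).\]
The local system transforms by $b\mapsto\nat([F(v),b])$, which is nontrivial unless $v\in I$. By (M3), only the part of $\Sigma$ with $y\in I$ contributes.

On this part we take $v=1$. It is parametrized by $(x,a,i)$ with $\wp(x)=aH$ and $i\in H\cap I\cap FI$. The local system is trivial there, since $\phi_I=\phi_{FI}$ on $H\cap I\cap FI$. Hence
\[\CN\otimes\CN'\cong\Ql(-m)[-2m].\]
So all stalks of $\CN$ are one-dimensional, and all its specialization maps are isomorphisms. Thus $\CN$ is a shifted rank one local system on each component of $X^\sfL$.

Let $x$ be fixed by $F^n$. Suppose $\CN_x$ lies in degree $j$, so that $\CN'_x$ lies in degree $2m-j$. By the trace formula, the eigenvalues of $F^n$ on these two lines are complex conjugate. Their product is $q^{nm}$, so both have weight $m$. The weights on $H^j_c$ of a local system of finite order are at most $j$ by \cite[Th\'eor\`eme 3.3.1]{De}. Therefore $m\le j$ and $m\le2m-j$, that is, $j=m$.
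\end{proof}

\subsection{Shintani descent}
We use the change of variables of Shintani descent, as in \cite{DM}. By the uniqueness of $\kappa_n$, there is an operator $\widetilde F$ with $\widetilde F\kappa_n(z)\widetilde F^{-1}=\kappa_n(F(z))$ for $z\in K(n)$. Given $g\in K^F$, choose $a\in K$ with $g=a^{-1}F^n(a)$, taking $a=1$ if $g=1$. Then $g'=aF(a)^{-1}$ lies in $K(n)$.

\begin{lemma}\label{lem:trace}
There is a constant $C_n$ with the following property. Let $(g,t)\in K^F\times\sfT^F$, and let $x\in X^\sfL$ be fixed by $\sigma:z\mapsto gF^n(z)t$. Then
\[\tr(\sigma^*,\CF_x)=C_n\,\epsilon(t)\tr(\kappa_n(g')\widetilde F).\]
\end{lemma}
\begin{proof}
Choose $b\in\sfT$ with $t=F^n(b)b^{-1}$, and put $t'=F(b)^{-1}b$. Then $t'\in\sfT(n)$ and $\Nm_n(t')=t^{-1}$. An element $z\in K$ is fixed by $\sigma$ if and only if $y=azb$ lies in $K(n)$. As $z$ ranges over the fixed points above $x$, the element $y$ ranges over a coset $H(n)y_0$. We have
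\[b^{-1}\wp(z)b=y^{-1}g'F(y)t'\in H(n)FI(n).\]

Let $P$ be the $(H\cap FI)(n)$-equivariant projector onto the line of Lemma \ref{lem:kn}. On $H(n)FI(n)$, the function $\tr(\kappa_n(\cdot)P)$ is $\phi_{FI,n}$ extended by zero. So the trace formula for $f^{-1}(x)$ gives
\[\tr(\sigma^*,\CF_x)=\sum_{y\in H(n)y_0}\tr\bigl(\kappa_n(y)^{-1}\kappa_n(g')\widetilde F\kappa_n(y)\widetilde F^{-1}\kappa_n(t')P\bigr).\]
By Schur's lemma for $\eta_n$, the sum of the operators $\kappa_n(y)^{-1}\kappa_n(g')\widetilde F\kappa_n(y)$ is the scalar $|H(n)|\tr(\kappa_n(g')\widetilde F)/\dim\eta_n$. Also $\kappa_n(t')P=\epsilon(t)P$. So we can take $C_n=|H(n)|\tr(\widetilde F^{-1}P)/\dim\eta_n$.
\end{proof}

\begin{proposition}\label{prop:const}
There is an extension $\kappa$ of $\eta$ to $K^F$ such that, for $n$ large and sufficiently divisible,
\begin{equation}\label{eq:kappa}
\tr\kappa(g^{-1})=\dim\eta\cdot\tr(\kappa_n(g')\widetilde F)/\tr\widetilde F.
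\end{equation}
It is independent of $U$ and invariant under $\tK^F$. As a $K^F\times\sfT^F$-equivariant sheaf, $\CF[m]$ is the constant sheaf $\kappa\boxtimes\epsilon$.
\end{proposition}
\begin{proof}
Take $g=t=1$ in Lemma \ref{lem:trace}. It shows that the trace of $F^n$ on $\CM$ is the same at all $F^n$-fixed points, and that $\tr\widetilde F\ne0$. By Chebotarev's theorem, $\CM$ is constant on each component $C$ of the smooth variety $X^\sfL$. Put $M_C=H^0(C,\CF[m])$. It is isomorphic to $\eta$ as an $H^F$-module, and $F^n$ acts on it by a scalar.

Suppose $(g,t)$ stabilizes $C$. For large $n$, the Lang-Weil estimate gives a fixed point of $\sigma$ in $C$. Dividing the formula of Lemma \ref{lem:trace} by the one for $g=t=1$, we get
\begin{equation}\label{eq:comp}
\tr((g,t)^{-1},M_C)=\epsilon(t)\dim\eta\cdot\tr(\kappa_n(g')\widetilde F)/\tr\widetilde F.
\end{equation}

Assume first that $\sfL\cap U_0$ and $\sfL\cap FU_0$ are opposite. Then $X^\sfL/\sfT^F$ is open in the flag variety of $\sfL$. So $\sfT^F$ permutes the components of $X^\sfL$ transitively. By \eqref{eq:comp}, the stabilizer of $C$ in $\sfT^F$ acts on $M_C$ by $\epsilon$. Let $\kappa$ be the $\epsilon$-eigenspace of $\sfT^F$ in $H^0(X^\sfL,\CF[m])$. It is a $K^F$-module which restricts isomorphically onto every $M_C$. So it extends $\eta$, and \eqref{eq:comp} gives \eqref{eq:kappa}.

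In general, choose $w$ in the Weyl group of $\sfL$ such that ${}^w(\sfL\cap FU_0)$ is opposite to $\sfL\cap U_0$. By Lang's theorem there is $h$ in the preimage of $K$ in $G_\tx$ such that $\wp(h)$ normalizes $T$ and lifts $w$. Then ${}^hT$ is defined over $k$. Since $K$ fixes $\nat$, the pair $({}^hT,{}^h\phi^+)$ is $F$-stable and gives the same $K$, $H$, $K^+$ and $\nat$. The previous paragraph applies to $({}^hT,{}^hU)$, and it produces $\kappa$ satisfying \eqref{eq:kappa}.

Now return to $(T,U)$. By \eqref{eq:comp}, $M_C\cong\kappa\boxtimes\epsilon$ as modules over the stabilizer of $C$. Choosing one component in each orbit gives the last assertion. Finally, the right hand side of \eqref{eq:kappa} is defined in terms of $(K,H,K^+,\nat,F)$ alone. So $\kappa$ is independent of $U$ and invariant under $\tK^F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:const} we have $H^j_c(Z,\CE)[\phi_0]\cong\kappa\otimes H^{j-m}_c(X^\sfL)[\theta]$. Now Proposition \ref{prop:red} gives the theorem, with $n_\phi=m+2c_1-2c_2$. Explicitly,
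\begin{equation}\label{eq:shift}
n_\phi=2\dim\frac{\BU\cap F\BU}{K\cap\BU\cap F\BU}+2\dim(K^+\cap\BU)+|D^+|+|D^+\cap FD^+|.\qedhere
\end{equation}
\end{proof}

\section{An irreducible decomposition}\label{sec:decomp}

\subsection{The modules $\pi_\rho$}

\begin{proposition}\label{prop:Clifford}
The assertions of Theorem \ref{thm:B} on the modules $\pi_\rho$ hold for every $T$ and $\phi$. In particular, $\langle\pi_\rho,\pi_{\rho'}\rangle=\sharp\{\omega\in\Omega;\ {}^\omega\rho\cong\rho'\}$.
\end{proposition}
\begin{proof}
Since $\kappa|_{H^F}$ is irreducible, the $K^F$-modules $\kappa\otimes\rho$ are irreducible and pairwise non-isomorphic. By Proposition \ref{prop:const}, ${}^\omega(\kappa\otimes\rho)\cong\kappa\otimes{}^\omega\rho$. Clifford theory for the normal subgroup $K^F\subseteq\tK^F$ gives the corresponding assertions for $\ind_{K^F}^{\tK^F}\kappa\otimes\rho$. Corollary \ref{cor:equiv} transports them to $\BG^F$.
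\end{proof}

\begin{corollary}\label{cor:inner}
Let $T$, $U$ and $\phi$ be arbitrary, and put $R=R^G_{T,U,r}(\phi)$. Then $R^\natural$ is independent of $U$, and
\[\langle R,R\rangle=|\Stab_{W_\tx^F}(\phi|_{\BT^F})|+\langle R-R^\natural,R-R^\natural\rangle.\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:A}, $R^\natural=(-1)^{n_\phi}\ind\kappa\otimes R_\sfT^\sfL(\theta)$. The parity of $n_\phi$ is that of $|D^+\setminus FD^+|$, which does not depend on the choice of representatives for $D/\{\pm1\}$. The representation $R_\sfT^\sfL(\theta)$ is independent of $U$ by \cite[Corollary 4.3]{DL}. So $R^\natural$ is independent of $U$.

By Proposition \ref{prop:Clifford}, $\langle R^\natural,R^\natural\rangle=\sum_{\omega\in\Omega}\langle R_\sfT^\sfL(\theta),{}^\omega R_\sfT^\sfL(\theta)\rangle$. By \cite[Theorem 6.8]{DL}, this is the order of the stabilizer of $(\sfT,\theta)$ in $(\tK/H)^F$, divided by $|\sfT^F|$. That is the order of $\Stab_{W_{s_1}^F}(\theta)$. Since $W_{s_1}^F$ fixes $\epsilon$, this group is $\Stab_{W_\tx^F}(\phi|_{\BT^F})$. Finally, $R^\natural$ is orthogonal to $R-R^\natural$ by definition.
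\end{proof}

\subsection{Vanishing of the complement}
For $T$ elliptic and $U$ convex, the next result can also be deduced from \cite[\S4]{LNY2}.

\begin{proposition}\label{prop:vanish}
Assume one of the following.
\begin{itemize}
\item[(a)] $U$ is quasi-convex.
\item[(b)] $U$ is spanning, and $\Phi_{<s}=\{\alpha\in\Phi;\ r_\alpha<s\}$ is closed for every $s$.
\end{itemize}
Then every irreducible constituent $\pi$ of $H^i_c(X)[\phi]$ contains $\nat$.
\end{proposition}
\begin{proof}
We show by descending induction that $\pi$ contains $\nat|_{J_s^F}$. This is trivial for $s>r$. Assume it holds for $s'$. Since $J_s/J_{s'}$ is commutative, $\pi$ contains the character $\chi$ of $J_s^F$ attached to some $\nu_0\in A_s^F$.

By Lemma \ref{lem:local} with $Y=\emptyset$, there is a $\chi$-relevant point $g\in X$. By Lemma \ref{lem:locus} we may assume $g\in\tK_{s'}$. Put $u=\wp(g)\in(F\BU)_{[s']}$ and $\nu=g^{-1}*\nu_0$. Relevance says that the weights of $\nu$ lie in $\Phi^+$. Since $\nu_0$ is $F$-fixed,
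\begin{equation}\label{eq:fixed}
\nu=u*F(\nu).
\end{equation}
By Lemma \ref{lem:affine}(1), the weights of $\nu$ lie in $\Phi^+\cap F\Phi^+$. All of this persists if we multiply $g$ on the right by an element of $\BU_{[s']}\cap F\BU$.

It suffices to arrange that $\nu=0$. Indeed, \eqref{eq:fixed} then gives $u\in\tK_s\cap F\BU\subseteq K_s$. By Lang's theorem, $g\in\gamma K_s$ for some $\gamma\in\tK_{s'}^F$. Hence $\chi={}^\gamma\nat$, and $\pi$ contains $\nat|_{J_s^F}$.

Case (a). For $j\ge0$ put $\Psi_j=F\{\alpha\in\Phi^+;\ n_F(\alpha)\le j+1\}$. These closed sets exhaust $F\Phi^+$, and $\Psi_0=F\Phi^+\setminus\Phi^+$. For $j\ge1$ we have $F(\Psi_j\setminus\Psi_0)\subseteq\Psi_{j-1}$. Let $P_j=\prod_{\alpha\in\Psi_j}\BU_{\alpha,[s']}$.

We first move $u$ into $P_0$, as in the cross-section theorem of \cite{NTY}. If $u\in P_j$ with $j\ge1$, write $u=ab$, where $a$ involves only roots of $\Psi_j\setminus\Psi_{j-1}$ and $b\in P_{j-1}$. Then $a\in\BU_{[s']}\cap F\BU$ and $\wp(ga)=bF(a)\in P_{j-1}$. So we may assume $u\in P_0$.

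Suppose $\nu\ne0$, and let $j$ be minimal such that $\Psi_j$ contains its weights. Then $j\ge1$, and the weights of $F(\nu)$ lie in $\Psi_{j-1}$. By Lemma \ref{lem:affine}(1), so do those of $u*F(\nu)=\nu$. This is a contradiction.

Case (b). Run through the roots $\delta\in\Phi^+\cap F\Phi^+$ with $r_\delta\ge s$ in order of increasing height. By Lemma \ref{lem:affine}(1), an element of $\BU_{\delta,[s']}$ removes the component of weight $\delta$ of $\nu$, and it changes only higher components otherwise. So we may assume that $\nu$ and $F(\nu)$ have weights in the closed set $\Psi=\Phi_{<s}\cap F\Phi^+$.

The image of $(F\BU)_{[s]}$ in $G_0$ involves only roots of $\Psi$. So this group acts linearly and preserves the space of vectors with weights in $\Psi$. If $u\notin(F\BU)_{[s]}$, then Lemma \ref{lem:affine}(2) shows that $u*F(\nu)$ has a weight outside $\Psi$, contrary to \eqref{eq:fixed}. Hence $u\in(F\BU)_{[s]}$ and $\nu=\bar uF(\nu)$.

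Each vector of $A_s$ with weights in $\Psi$ extends uniquely to a linear form on $\fg_s$ with weights in $\Psi$. So the extension $\tilde\nu$ of $\nu$ satisfies $\tilde\nu=\bar uF(\tilde\nu)$. Then $\bar g\tilde\nu$ is $F$-fixed and vanishes on ${}^{\bar g}\fb_s$. Since $U$ is spanning, $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}(1)]
If $\Phi$ is simply laced or $p>3$, all the $c_\gamma$ are units. Then $\Phi_{<s}$ is closed by Lemma \ref{lem:depth}. Both theorems now follow from Theorem \ref{thm:A} and Propositions \ref{prop:Clifford} and \ref{prop:vanish}.
\end{proof}

The positive systems in the next proof go back to Sevostyanov \cite{Sev}; see also \cite{NTY}.

\begin{lemma}\label{lem:exist}
A quasi-convex $U$ exists if and only if $F$ fixes no root.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, write $\mathbb R\Phi=E_1\oplus\cdots\oplus E_l\oplus(\mathbb R\Phi)^F$, where $F$ acts on each $E_i$ as a nontrivial rotation of a plane or as $-1$ on a line. In each $E_i$ choose an open half-space whose boundary contains no nonzero projection of a root. Every root has a first nonzero projection to some $E_i$. Call the root positive if this projection lies in the chosen half-space.

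Then $n_F(\alpha)$ is finite, and for fixed $i$ it is a monotone function of the argument of this projection. Let $\alpha,\beta$ be positive. The first nonzero projection of $\alpha+\beta$ is that of $\alpha$, or that of $\beta$, or their sum in a common half-space. The required inequality holds in each case.
\end{proof}

\section{A counterexample}\label{sec:counter}

\subsection{Level one}
Let $k=\BF_q((\varpi))$ and let $(G,T)$ be the base change of a pair $(\sfG,\sfT)$ over $\BF_q$. Take the standard point $\tx$, and take $r=1$ and $\phi=1$. Then $\BG=\fg\rtimes\sfG$ with $\fg=\mathrm{Lie}\,\sfG$, and $M^\natural$ is the space of $\fg^F$-invariants of $M$. Let $\mathsf B=\sfT U_0$, with Lie algebra $\fb$, and let $w$ be the relative position of $\mathsf B$ and $F\mathsf B$. Let $X(w)$ be the variety of Borel subgroups $\mathsf B'$ in position $w$ with $F\mathsf B'$. For an $F$-fixed linear form $\nu$ on $\fg$ put
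\[X(w)^\nu=\{\mathsf B'\in X(w);\ \nu(\mathrm{Lie}\,\mathsf B')=0\}.\]
Such intersections with Springer fibers were studied in \cite{Chen}.

\begin{lemma}\label{lem:one}
There is an integer $c$ such that the $\psi\circ\nu$-eigenspace of $\fg^F$ in $H^i_c(X_{T,U,1})[1]$ is $H_c^{i-2c}(X(w)^\nu)$, as a module over the stabilizer of $\nu$ in $\sfG^F$.
\end{lemma}
\begin{proof}
We use \eqref{eq:plus}. We have
\[X^+=\{Ag\in\fg\rtimes\sfG;\ g\in X_{T,U,0},\ F(A)-A\in{}^gF\fb\}.\]
So $\fg^F\backslash X^+$ is the vector bundle over $X_{T,U,0}$ with fibers ${}^gF\fb=F({}^g\fb)$. The eigenspace is the $\sfT^F$-invariant part of the cohomology of $\nu^*\CL_\psi^{-1}$ on this bundle. By (M3), only the closed subset where $\nu({}^g\fb)=0$ contributes, and over it the local system is constant. Finally, $X_{T,U,0}/\sfT^F\to X(w)$ is a fibration in affine spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
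Here $\fg_s\cong\fg$ for integers $s$, and $\fg_s=0$ otherwise. So $U$ fails to be spanning exactly when $X(w)^\nu\ne\emptyset$ for some $\nu\ne0$. A nonempty variety has nonzero top cohomology with compact support.
\end{proof}

For a general linear group we write $\nu=\tr(\xi\,\cdot)$ with $\xi$ nilpotent. Then $X(w)^\nu$ is the set of $\xi$-stable flags in $X(w)$. We identify a permutation $x=[x(1),x(2),\dots]$ with the flag of the ordered basis $v_{x(1)},v_{x(2)},\dots$.

\begin{example}\label{ex:GL6}
In $\GL_6$ let $w=[3,5,2,6,4,1]$. This is a $6$-cycle, so $T$ is elliptic. Let $\xi=(v_2+v_3)\otimes(v_4^*+v_6^*)$, and define
\[z:(v_1,\dots,v_6)\mapsto(v_3,\ v_5,\ v_2+v_3-v_5,\ v_6,\ v_4-v_6,\ v_1+v_6).\]
Then $z$ commutes with $\xi$, and it sends the standard flag, which is $\xi$-stable, to the flag $w$. The centralizer of $\xi$ is connected, so it contains $g$ with $\wp(g)=z$. The image of the standard flag under $g$ lies in $X(w)^\nu$. So $\fg^F$ acts nontrivially on some $H^i_c(X_{T,U,1})[1]$, contrary to \cite[Theorem 2.1]{Nie}. The reason is that the number of components of the fibers of $X_{T,U,1}\to X_{T,U,0}$ jumps over $X(w)^\nu$.
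\end{example}

\subsection{Operators on a Springer fiber}\label{subsec:ops}
In this subsection $Q$ is a power of $p$ and $\psi'$ is a nontrivial character of $\BF_Q$. Consider $\BF_Q^{10}$ with basis $v_1,\dots,v_{10}$, and put $E_i=\langle v_1,\dots,v_i\rangle$. Define $\xi$ by $\xi v_i=0$ and $\xi v_{i+5}=v_i$ for $1\le i\le5$. Let $\mathsf U_j\subseteq\GL_j$ be the upper unitriangular group. The centralizer of $\xi$ in $\mathsf U_{10}$ is
\[N=\left\{\begin{pmatrix}u&b\\0&u\end{pmatrix};\ u\in\mathsf U_5,\ b\in\mathrm{Mat}_5\right\}.\]
The function $\lambda=u_{12}+u_{23}+u_{34}+u_{45}+b_{51}$ is a homomorphism from $N$ to the additive group. Put $\chi=\psi'\circ\lambda$.

Let $\Lambda=\BZ[\zeta_p]/(Q-1)$. In this ring $p$ and $\zeta_p-1$ are invertible. Let $\CS$ be the module of $\Lambda$-valued functions $f$ on the complete flags $x=(V_i)$ of $\BF_Q^{10}$ such that $f(gx)=\chi(g)f(x)$ for $g\in N(\BF_Q)$. Such a function vanishes at $x$ unless $\chi$ is trivial on the stabilizer of $x$.

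For $w\in S_{10}$ let $(T_wf)(x)$ be the sum of the $f(x')$ over the flags $x'$ such that $(x,x')$ has relative position $w$. Since $Q=1$ in $\Lambda$, the Hecke relations show that $w\mapsto T_w$ is an action of $S_{10}$. Let $e$ be multiplication by the characteristic function of the $\xi$-stable flags. To a word $\bw=(w_1,\dots,w_d)$ in $S_{10}$ we attach its \emph{product} $w_1\cdots w_d$ and the operator
\[T_\bw=eT_{w_1}eT_{w_2}e\cdots eT_{w_d}e.\]

For $0\le i<j\le10$ let $e_{i,j}$ be multiplication by the characteristic function of the $\xi$-stable flags with $\xi V_j\subseteq V_i$. Let $w$ be the longest permutation of $\{i+1,\dots,j\}$. A nilpotent endomorphism of $V_j/V_i$ which preserves two opposite flags is zero. Hence $eT_we=e_{i,j}T_w=T_we_{i,j}$, and
\[e_{i,j}=T_{(w,w)}.\]
So the following two projectors are operators of words with product $1$:
\[\Pi=e_{0,4}\,e_{2,6}\,e_{4,8}\,e_{6,10},\qquad\Pi'=e_{2,5}\,e_{3,6}.\]
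Put $x_0=[2,1,4,3,6,5,8,7,10,9]$. The character $\chi_0(g)=\psi'(\sum_{i\text{ odd}}g_{i,i+1})$ of $\mathsf U_{10}(\BF_Q)$ extends $\chi$. Let $f_0\in\CS$ be the function supported on the Schubert cell $\mathsf U_{10}x_0$ with $f_0(gx_0)=\chi_0(g)$.

\begin{lemma}\label{lem:rank}
We have $\Pi f=f(x_0)f_0$ for all $f\in\CS$.
\end{lemma}
\begin{proof}
Let $x=(V_i)$ lie in the support of $\Pi f$. Then $V_4\subseteq E_5\subseteq V_6$. Put $B_j=\xi V_{5+j}\subseteq E_5$ for $1\le j\le5$. Then $\dim B_j=j$ and $V_{5+j}=\xi^{-1}B_j$. Moreover, $B_1\subseteq V_2$ and $B_3\subseteq V_4$. We use that $\chi$ is trivial on the stabilizer of $x$.

First take elements of $N$ with $u=1$. They fix $x$ if the image of $b$ lies in $V_4$, and this forces $V_4=E_4$. They fix $x$ if $bB_1=0$, and this forces $B_1=E_1$. They all fix $x$ if $V_5=E_5$, so $V_5\ne E_5$. After moving $x$ by such an element we may assume $V_5=E_4+\langle v_6\rangle$.

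Now take elements with $b=0$. They fix $V_4$, $V_5$ and $V_6$. If $\varphi$ is a linear form on $E_5$ vanishing on $V_2$, then $u=1+v_1\otimes\varphi$ fixes $x$. This forces $V_2=E_2$. If $v\in B_3$, then $u=1+v\otimes v_5^*$ fixes $x$. This forces $B_3=E_3$.

Thus $V_i=E_i$ for all even $i$. The flags with this property form $(\mathbb P^1)^5$, and they all satisfy the conditions defining $\Pi$. The group $N$ acts on the five factors by translations by $u_{12}$, $u_{34}$, $b_{51}$, $u_{23}$, $u_{45}$. So $\chi$ is trivial on the stabilizers only along the open orbit, which is $\mathsf U_{10}x_0$.
\end{proof}

\begin{proposition}\label{prop:word}
For every $w\in S_{10}$ there are a word $\bw$ with product $w$ and a sign, both independent of $Q$ and $\psi'$, such that $T_\bw=\pm\Pi$ on $\CS$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of products of words $\bw$ with $T_\bw f_0=\pm f_0$, where the sign is independent of $Q$ and $\psi'$. Concatenation of words shows that $\Gamma$ is a subgroup of $S_{10}$. It suffices to prove $\Gamma=S_{10}$, since we may then append the word of $\Pi$ and use Lemma \ref{lem:rank}.

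Let $s_i=(i\ i{+}1)$. For odd $i$, the sum of $f_0$ over every line of type $s_i$ is zero. So $T_{s_i}f_0=-f_0$ and $s_i\in\Gamma$.

Let $x_1=[4,3,2,1,8,7,6,5,10,9]$, the longest element of $S_4\times S_4\times S_2$. Then $x_1=x_0y$ with $y=(1\,3)(2\,4)(5\,7)(6\,8)=y^{-1}$, and the lengths add. So $T_yf_0$ is supported on the Schubert cell of $x_1$, and its value at $gx_1$ is $\chi_0(g)$. We use $g\in\mathsf U_4\times\mathsf U_4\times\mathsf U_2$ as coordinates on this cell. All flags of the cell are $\xi$-stable. The conditions $\xi V_5\subseteq V_2$ and $\xi V_6\subseteq V_3$ read
\begin{equation}\label{eq:link}
g_{67}=g_{12},\qquad g_{68}=g_{13},\qquad g_{78}=g_{23}.
\end{equation}
They define the orbit $Nx_1$. So $f_1=\Pi'T_yf_0$ is supported on $Nx_1$. We claim that
\begin{equation}\label{eq:claims}
\Pi T_yf_1=f_0,\qquad\Pi'T_tf_1=-f_1\quad\text{for }t=s_2s_5,\ s_3s_6.
\end{equation}

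The flags in position $y$ from $x_0$ are the $gx_1$ with $g_{i,i+1}=0$ for odd $i$. For these $\chi_0(g)=1$. So $(T_yf_1)(x_0)$ is the number of such $g$ satisfying \eqref{eq:link}. It is a power of $Q$, hence $1$ in $\Lambda$. By Lemma \ref{lem:rank}, the first claim follows.

The operators $T_t$ do not change $V_1,V_4,V_7,V_8,V_9$. By equivariance, we may check the second claim on the flags for which these subspaces are those of $x_1$. Such a flag is a pair of complete flags in $V_4/V_1$ and in $V_7/V_4$. We have isomorphisms $V_7/V_4\xrightarrow{\xi}E_3\cong V_4/V_1$, and $\Pi'$ is restriction to the diagonal. On functions supported on the diagonal, $\Pi'T_t$ acts as the Hecke operator of a simple reflection of $\GL(E_3)$.

The subgroup $\mathsf U_3\subseteq\mathsf U_5\subseteq N$ acts on the diagonal, and $f_1$ transforms by the nondegenerate character $\psi'(u_{12}+u_{23})$. This character is nontrivial on the stabilizer of every line and every plane in $E_3$. So the sum of $f_1$ over each line of the flag variety of $E_3$ is zero. This proves the second claim.

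By \eqref{eq:claims}, the operator $\Pi T_y\Pi'T_t\Pi'T_y\Pi$ sends $f_0$ to $-f_0$. It is the operator of a word with product $yty$. Thus $\Gamma$ contains $(1\,4)(7\,8)$ and $(1\,2)(5\,8)$, and hence $(1\,4)$ and $(5\,8)$.

Finally, $\xi$ is self-adjoint for the form $\langle v_i,v_j\rangle=\delta_{i+j,11}$. Passing to the orthogonal flag preserves $\xi$-stability and fixes $x_0$. It replaces $\psi'$ by its inverse and conjugates relative positions by $i\mapsto11-i$. So $\Gamma$ also contains $(7\ 10)$ and $(3\,6)$. The transpositions found are the edges of the path $2,1,4,3,6,5,8,7,10,9$. Hence $\Gamma=S_{10}$.
\end{proof}

\subsection{End of the proof}
Fix a word $\bw=(w_1,\dots,w_d)$ as in Proposition \ref{prop:word} whose product is a $10$-cycle. Let $F_1$ be the $q$-power Frobenius of $\GL_{10}$, and put $F_0=F_1^d$. Let $Y$ be the variety of sequences $(x_1,\dots,x_d)$ of $\xi$-stable flags over $\ov\BF_q$ such that $(x_i,x_{i+1})$ has relative position $w_i$ for all $i$, where $x_{d+1}=F_0(x_1)$. For $j\ge1$ put $N_j=N^{F_0^j}$ and $\chi_j=\psi\circ\mathrm{Tr}_{\BF_{q^{dj}}/\BF_q}\circ\lambda$. The group $N_1$ acts on $Y$.

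\begin{lemma}\label{lem:Euler}
We have $\sum_i(-1)^i\dim H^i_c(Y)[\chi_1]=\pm1$.
\end{lemma}
\begin{proof}
Let $t_j$ be the alternating trace of $F_0^j$ on these spaces, and put $Q=q^{dj}$. Then
\[t_j=|N_1|^{-1}\sum_{g\in N_1}\chi_1(g)\,\sharp\{x\in Y;\ gF_0^j(x)=x\}.\]
For $a\in N$, the element $g=a^{-1}F_0^j(a)$ lies in $N_1$ if and only if $g'=aF_0(a)^{-1}$ lies in $N_j$. In that case $\chi_1(g)=\chi_j(g')^{-1}$. The map $x\mapsto ax$ identifies the fixed points of $gF_0^j$ with the sequences of $\BF_Q$-rational $\xi$-stable flags in the given positions, where now $x_{d+1}=g'F_0(x_1)$.

Averaging over $a$, we see that $t_j$ is the trace of $T_\bw\circ F_0$ on the $\BZ[\zeta_p,1/p]$-valued functions on rational flags which transform by $\chi_j^{-1}$. Here $F_0$ acts by $f\mapsto f\circ F_0^{-1}$. Modulo $Q-1$, this is a module $\CS$ of \S\ref{subsec:ops}, and $F_0$ fixes $f_0$. By Lemma \ref{lem:rank} and Proposition \ref{prop:word},
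\[t_j\equiv\pm1\pmod{q^{dj}-1},\]
with a sign independent of $j$.

The eigenvalues of $F_0$ on $H^i_c(Y)$ are nonzero algebraic numbers \cite{De}. For every large prime $l$ we can therefore choose $j$ such that their $j$-th powers and $q^{dj}$ are all congruent to $1$ modulo $l$. Then $t_j$ is congruent to the Euler characteristic in the statement. So this integer is congruent to the fixed sign modulo every large prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
First let $\sfG'=\mathrm{Res}_{\BF_{q^d}/\BF_q}\GL_{10}$, with Lie algebra $\fg'$ and base change $G'$ to $k$. So $\sfG'=\GL_{10}^d$, with $F(g_1,\dots,g_d)=(F_1g_2,\dots,F_1g_d,F_1g_1)$. View $\bw$ as an element of its Weyl group. Choose an $F$-stable maximal torus $\sfT$ and a Borel subgroup $\sfT U'_0$ in relative position $\bw$ with its image under $F$. Since $w_1\cdots w_d$ is a $10$-cycle, $\sfT^F\cong\BF_{q^{10d}}^\times$.

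Let $\nu$ be the trace pairing with $(\xi,\dots,\xi)$. The map $(y_i)\mapsto(F_1^{i-1}y_i)$ identifies $X(\bw)^\nu$ with $Y$, compatibly with the action of $N_1\subseteq\sfG'^F$. Consider the $p$-group $P=\fg'^F\rtimes N_1$ and its character $\vartheta=(\psi\circ\nu)\chi_1$, which is nontrivial on $\fg'^F$. By Lemmas \ref{lem:one} and \ref{lem:Euler},
\begin{equation}\label{eq:mult}
\langle R^{G'}_{T,U',1}(1),\vartheta\rangle_P=\pm1.
\end{equation}

Now embed $\sfG'$ in $\sfG=\GL_{10d}$ as the centralizer of a generator $z$ of $\BF_{q^d}^\times$. The torus $T$ is elliptic in $G$. Choose $U$ with $U\cap G'=U'$. Let $\gamma\in\sfG^F$ be the $q$-power map of $\BF_{q^d}^{10}$. It normalizes $\sfG'$ and $P$, and it fixes $\vartheta$.

The conjugates of $z$ in $T_1^F$ are the $d$ elements $\gamma^{-i}z\gamma^i$, and each of them has centralizer $G'_1$. So the fixed locus of $z$ in $X_{T,U,1}/T_1^F$ is the disjoint union of the $d$ translates $\gamma^iX_{T,U',1}/T_1^F$. Let $h\in P$. It is a $p$-element which commutes with $z$. By \cite[Theorem 3.2]{DL}, the trace of $zh$ on $R^G_{T,U,1}(1)$ is the alternating trace of $h$ on the cohomology of this fixed locus. So \eqref{eq:mult} gives
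\[|P|^{-1}\sum_{h\in P}\vartheta(h)^{-1}\tr(zh,R^G_{T,U,1}(1))=\pm d\ne0.\]
The same sum vanishes for $R^G_{T,U,0}(1)$, because $\fg'^F$ acts trivially on that representation. Hence $R^G_{T,U,1}(1)\ne R^G_{T,U,0}(1)$.

By Theorem \ref{thm:A} we have $R^G_{T,U,1}(1)^\natural=R^G_{T,U,0}(1)$. The remaining assertions now follow from Corollary \ref{cor:inner} and Theorem \ref{thm:B}.
\end{proof}

\end{document}
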